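\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\eps}{\varepsilon}

\title{Transversality beyond the Melnikov method: optimal smoothness and the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Melnikov type theorem of Capi\'nski and Zgliczy\'nski gives transversal homoclinic orbits for an explicit range of parameters. It assumes a sign condition on a first derivative of the splitting distance, and a condition on a second derivative. We show that the latter can be dropped in the class $C^r$ if and only if $r=\infty$. The positive half follows from the dynamical Sard theorem of Buzzi, Crovisier and Sarig. For the negative half we construct, for each finite $r$, a $C^r$ family which satisfies the sign condition and in which, for arbitrarily small parameters, every homoclinic orbit of the saddle is a tangency. We also prove, without a computer, that the example of Capi\'nski and Zgliczy\'nski has a transversal homoclinic orbit for every $\eps\neq0$. Their computer assisted proof covers $0<\eps\le 10^{-2}$.
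\end{abstract}

\textbf{AMS classification numbers:} 34C37, 37C29, 37D10, 37E30

\section{Introduction}

A transversal homoclinic orbit forces chaotic dynamics, and for periodic perturbations of a planar homoclinic loop such orbits are usually found by the Melnikov method \cite{M}. The method applies when the perturbation parameter $\eps$ is small, and does not say how small. Capi\'nski and Zgliczy\'nski \cite{CZ} gave a version which holds on an explicit interval of parameters, and extended it to higher dimensions in \cite{CZ2}. Their main theorem has two assumptions. The first involves first derivatives and makes the invariant manifolds cross. The second involves second derivatives and gives transversality.

This leaves two questions. Much of the work in \cite{CZ} goes into bounds on second derivatives, so one would like to know whether the second assumption is needed. Also, interval arithmetic verifies the assumptions on bounded sets of parameters, and one would like to have transversality for all of them.

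The following is known about the first question. A crossing gives positive topological entropy \cite{BW}, hence a horseshoe \cite{K}, but this alone does not give a transversal homoclinic orbit of the original saddle. Such an orbit exists if the crossing has finite order of contact, under various additional assumptions; see \cite{CR,R} and the account of Hirsch's work in \cite{R}. For $C^\infty$ surface diffeomorphisms no assumption on the order of contact is needed. This comes from the dynamical Sard theorem of Buzzi, Crovisier and Sarig \cite{BCS}, as is pointed out in \cite{CP}. In the class $C^r$ their argument needs horseshoes of transverse dimension above $1/r$.

We prove two results.

Firstly, the second assumption of \cite{CZ} can be omitted in the class $C^r$ exactly when $r=\infty$ (Theorem \ref{th:main}). We derive the case $r=\infty$ from \cite{BCS}, and claim no new idea there. The new part is the case of finite $r$, where we construct saddles whose manifolds cross and are tangent at all points of their intersection. We know of no earlier example of this kind.

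Secondly, for the equation
\begin{equation}
x'=y-\eps\cos(t)\,y^2,\qquad y'=x-x^2, \label{eq:example}
\end{equation}
we prove transversality for all $\eps\neq0$ (Theorem \ref{th:example}). The range obtained in \cite{CZ} is $(0,10^{-2}]$. Our proof is by hand, and concerns the primary homoclinic orbit, as does theirs.

Section \ref{sec:prel} recalls what we need from smooth ergodic theory. In section \ref{sec:Meln} we state the main theorem and prove its smooth case. Section \ref{sec:finite} contains the construction in finite smoothness. Section \ref{sec:example}, which can be read independently, treats (\ref{eq:example}). One technical estimate is left to the appendix.

\subsection{The setup\label{sec:setup}}

We work in the setting of \cite{CZ}. Let
\begin{equation}
(x,y)'=f_\eps(x,y,t)=f_0(x,y)+g(x,y,\eps,t), \label{eq:ode}
\end{equation}
where $g$ is $2\pi$-periodic in $t$ and vanishes for $\eps=0$, and $f_0$ has a saddle with a homoclinic loop. For $\eps$ in a closed interval $E\ni0$ the saddle continues to a hyperbolic periodic orbit $\Lambda_\eps\subset\mathbb R^2\times\mathbb S^1$.

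Let $\Sigma$ be a segment transversal to the loop. The branches of $W^u(\Lambda_\eps)$ and $W^s(\Lambda_\eps)$ which continue the loop are assumed to reach $\Sigma\times\mathbb S^1$ transversally, along graphs $\tau\mapsto p^u(\eps,\tau)$ and $\tau\mapsto p^s(\eps,\tau)$ over the time $\tau\in\mathbb S^1$. In a coordinate on $\Sigma$ we put
\[
\delta(\eps,\tau)=p^u(\eps,\tau)-p^s(\eps,\tau).
\]
The main theorem of \cite{CZ} gives a transversal intersection for every $\eps\in E\setminus\{0\}$, provided that for some $\tau_1,\tau_2$
\begin{align}
&\partial_\eps\delta(\eps,\tau_1)<0<\partial_\eps\delta(\eps,\tau_2) &&\text{for }\eps\in E, \label{eq:sign}\\
&\partial_\tau\partial_\eps\delta(\eps,\tau)>0 &&\text{for }\eps\in E,\ \tau\in(\tau_1,\tau_2). \label{eq:second}
\end{align}

\subsection{The main ideas in simple terms}

Suppose that the saddle is strongly dissipative. Then the trace of the whole unstable manifold on $\Sigma\times\mathbb S^1$ lies in finitely many very thin bands. By a $C^r$ small perturbation we bend the stable curve so that it passes through each band almost parallel to it. We then repeat this with thinner bands, and in the limit all intersections are tangencies. As in Whitney's example \cite{W}, this exploits the failure of Sard type theorems in low smoothness.

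The difficulty is that bending the stable curve also moves the unstable manifold. However, our perturbation only affects trajectories which pass close to the stable curve, and these take a long time to return. The bands are determined by a shorter piece of the past, so they do not move at all.

For (\ref{eq:example}) we shoot along the unstable manifold towards the line of symmetry. The main point is an a priori bound: half a period before it reaches this line, the solution is in a nearly linear regime, however large $\eps$ is. Differential inequalities then give the signs of both coordinates of the tangent vector.

\section{Preliminaries\label{sec:prel}}

\subsection{Notations and conventions}

We write $\|\cdot\|_q$ for the $C^q$ norm. For compactly supported functions on a circle or a cylinder we use the interpolation inequality
\begin{equation}
\|\phi\|_r\le C\|\phi\|_0^{1/(r+1)}\|\phi\|_{r+1}^{r/(r+1)}. \label{eq:interp}
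\end{equation}
We fix smooth functions $\beta,\chi:\mathbb R\to[0,1]$. The function $\beta$ equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. The function $\chi$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$.

\subsection{Horseshoes and the dynamical Sard theorem}

By a horseshoe we mean a transitive, locally maximal, compact hyperbolic set of positive entropy.

\begin{theorem}[\cite{K,BCS}]\label{th:BCS}
Let $F$ be a $C^\infty$ diffeomorphism of a surface.
\begin{enumerate}
\item Let $\mu$ be a compactly supported ergodic measure of positive entropy, and let $\rho>0$. There exist a horseshoe $\Gamma$, a periodic orbit $O\subset\Gamma$ and an open disc $Q$ with $\operatorname{diam}Q<\rho$ and $\mu(Q)>0$, bounded by a Jordan curve made of two arcs of $W^s(O)$ and two arcs of $W^u(O)$.
\item Given a horseshoe $\Gamma$ and countably many $C^\infty$ curves, there is $z\in\Gamma$ such that $W^s(z)$ is nowhere tangent to these curves. The same holds for unstable manifolds.
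\end{enumerate}
\end{theorem}

The first part combines Katok's horseshoe theorem with the $su$-quadrilaterals of \cite[Section 2]{BCS}. The second comes from \cite[Section 4]{BCS}: the stable lamination has positive transverse Hausdorff dimension, while by Theorem 4.2 there the leaves tangent to a $C^\infty$ curve have dimension zero. The references deal with closed surfaces. Compactness of the surface plays no role in these statements, since the constructions take place near the compact sets $\operatorname{supp}\mu$ and $\Gamma$. We use Theorem \ref{th:BCS} only in section \ref{sec:smooth}.

\section{Melnikov type method without second derivatives\label{sec:Meln}}

\subsection{The main result}

\begin{theorem}\label{th:main}
Consider families as in section \ref{sec:setup}, with solutions defined for all times.
\begin{enumerate}
\item If $f_\eps$ is $C^\infty$ and $\delta(\eps,\cdot)$ takes both signs, then $\Lambda_\eps$ has a transversal homoclinic orbit. In particular, for $C^\infty$ families condition (\ref{eq:sign}) alone gives such an orbit for every $\eps\in E\setminus\{0\}$.
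\item For every integer $r\geq2$ there are a family, $C^r$ in $(x,y,\eps,t)$ and satisfying (\ref{eq:sign}), and a sequence $\eps_i\to0$ in $E\setminus\{0\}$, such that $W^u(\Lambda_{\eps_i})$ and $W^s(\Lambda_{\eps_i})$ are tangent along every homoclinic orbit.
\end{enumerate}
\end{theorem}

\begin{remark}
The orbit in the first part may go around the loop many times. This cannot be avoided, because (\ref{eq:sign}) allows all zeros of $\delta(\eps,\cdot)$ to be degenerate. The second part rules out transversal orbits with any number of turns.
\end{remark}

\subsection{The smooth case\label{sec:smooth}}

\begin{proof}[Proof of Theorem \ref{th:main}, part 1]
Since $\delta(0,\cdot)=0$, condition (\ref{eq:sign}) implies that $\delta(\eps,\tau_1)$ and $\delta(\eps,\tau_2)$ have opposite signs for $\eps\ne0$. So it is enough to prove the first claim.

Let $F$ be the time $2\pi$ map and $p$ its saddle. Take a chart $[-1,1]^2$ in which the local unstable and stable manifolds are the horizontal and the vertical axis. There are intervals of $\tau$ on which $|\delta|$ is as small as we like and at whose ends $\delta$ has opposite signs. Moving the corresponding points $p^u$ by the flow, we get an arc $\alpha\subset W^u(p)$ inside the chart, say in $\{y>y_1\}$ with $y_1>0$, whose ends lie on opposite sides of a thin strip $R=[-\rho,\rho]\times[-1,1]$.

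We first argue as in \cite{BW}. Let $R_0=R\cap\{|y|\le y_1/2\}$ and $R_1=R\cap\{y\ge y_1\}$. Take a compact arc of $W^u(p)$ containing $\alpha$ and the horizontal axis. For large $N$, the $F^N$-image of any path crossing $R$ horizontally has a part which follows this arc closely from end to end. It therefore contains paths crossing $R_0$ and $R_1$. Start from the horizontal axis and iterate. For any word $i_1\dots i_n$ we get a point $z$ of this axis with $F^{jN}(z)\in R_{i_j}$ for all $j$, and with $F^{nN}(z)$ on the vertical axis. The closure of the orbits of these points is compact and has entropy at least $(\log2)/N$. By the variational principle there is a compactly supported ergodic measure $\mu$ of positive entropy, carried by the closure of $W^u(p)\cap W^s(p)$.

Take $\Gamma$, $O$ and a small disc $Q$ from Theorem \ref{th:BCS}. If $p\in\Gamma$ we are done, so let $p\notin\Gamma$. Since $\mu(Q)>0$, some arc $A\subset W^u(p)$ joins a point of $Q$ to a point outside $\overline Q$. It misses the unstable sides of $Q$. Choose $z\in\Gamma$ with $W^s(z)$ nowhere tangent to $W^u(p)$. By the inclination lemma, the iterates of $W^s(z)$ contain arcs arbitrarily close to the stable sides of $Q$. Replace these sides by such arcs, and close the curve by short segments near the corners which miss $A$. The new curve still has different winding numbers about the two ends of $A$, so it meets $A$. Hence $W^u(p)$ meets $W^s(z)$, necessarily transversally.

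Since $W^s(O)$ is dense in the stable lamination of $\Gamma$, the curve $W^u(p)$ meets $W^s(O)$ transversally. In the same way $W^s(p)$ meets $W^u(O)$ transversally. The inclination lemma now gives a transversal homoclinic point of $p$.
\end{proof}

\section{Tangent manifolds in finite smoothness\label{sec:finite}}

In this section we prove the second part of Theorem \ref{th:main}. We fix $r$. A number $M\ge4$ will be chosen depending only on $r$. Constants $C$ may depend on $r$ and on the unperturbed field, hence on $M$. \emph{Exponents $c$ depend only on $r$.} Both may change from line to line.

\subsection{Definitions and setup}

Let $S=[-1,1]^2$. We take a compactly supported $C^\infty$ field $f_0$ with the following properties.
\begin{itemize}
\item Near $S$ we have $f_0(x,y)=(x,-My)$.
\item There are $T>0$ and $0<\eta<e^{-2\pi M}$ such that for $|v|\le\eta$ the trajectory of $(1,v)$ first returns to $S$ after time $T$, at the point $(v,1)$.
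\item The trajectory of $(-1,0)$ does not return to $S$. It tends to a sink, near which $f_0$ is linear with matrix $-M\,\mathrm{Id}$.
\end{itemize}
Such a field is obtained by attaching two flow boxes to $S$. We put $\Sigma=\{1\}\times(-\eta,\eta)$. On the tube of trajectories leading from $\Sigma$ back to $S$ we use coordinates $(s,v)\in[0,T]\times(-\eta,\eta)$ in which $f_0=\partial_s$.

Let $k(\theta,v)$ be $2\pi$-periodic in $\theta$, supported in $|v|<\eta$ and $C^1$ small. We change the field in the tube so that the solution which passes through $(1,v)$ at time $\theta$ becomes
\[
\theta+s\mapsto\big(s,\ v+\beta(s/T)k(\theta,v)\big).
\]
This defines a time periodic field, which is as smooth as $k$, also with respect to parameters. The solution comes back to $S$ at $(K(\theta,v),1)$, where
\[
K(\theta,v)=v+k(\theta,v).
\]
The function $K$ increases in $v$, and its zero set is a graph $v=\psi(\theta)$. In the notation of section \ref{sec:setup} the periodic orbit is the origin, and
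\begin{equation}
p^u=0,\qquad p^s=\psi,\qquad \delta=-\psi. \label{eq:delta}
\end{equation}
We denote by $P$ the map from time $0$ to time $2\pi$.

Let $\mathcal A$ be the closure of the unstable manifold of the origin for $f_0$. It consists of the loop, the left branch and the sink. Fix a neighbourhood $\mathcal N$ of $\mathcal A$ which meets $\partial S$ only within distance $\eta/2$ of $(\pm1,0)$ and $(0,1)$.

\begin{lemma}\label{lem:D}
There are $\rho_0\in(0,\eta/4)$ and a compact neighbourhood $D$ of $\mathcal A$ with smooth boundary such that the following holds for $\|k\|_1\le\rho_0$. We have $P(D)\subset D$, solutions which start in $D$ at time $0$ stay in $\mathcal N$, and on $D$
\[
\|DP^n\|\le Ce^{7n},\qquad|\det DP^n|\le Ce^{-Mn}\qquad\text{for }n\ge0.
\]
\end{lemma}

\begin{proof}
Let first $k=0$. A trajectory in $\mathcal A$ makes at most one excursion, of bounded duration, outside the two linear regions. Along it the derivative of the time $t$ map has norm at most $Ce^t$ and determinant at most $Ce^{-(M-1)t}$. So for some $n_*$ we have $\|DP^{n_*}\|<e^{7n_*}$ and $|\det DP^{n_*}|<e^{-Mn_*}$ on $\mathcal A$.

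A trajectory which enters $S$ at $(X,1)$ leaves it at $(\pm1,|X|^M)$. As $M>1$, the set $\mathcal A$ is asymptotically stable. It therefore has arbitrarily small compact neighbourhoods $D$ with smooth boundary and $P(D)\subset\operatorname{int}D$. For small $D$ the two inequalities hold on $D$, and solutions from $D$ stay in $\operatorname{int}\mathcal N$ for $t\in[0,2\pi]$. All this persists for $C^1$ small $k$, and the lemma follows by iteration.
\end{proof}

From now on $\|k\|_1\le\rho_0$. Let $\Omega_n(K)$ be the set of $(\theta,v)\in[0,2\pi]\times(-\eta,\eta)$ for which the solution through $(1,v)$ at time $\theta$ was in $D$ at time $-2\pi n$. Equivalently,
\[
(e^{-\theta},ve^{M\theta})\in P^n(D).
\]
These sets decrease with $n$, and
\begin{equation}
\operatorname{area}\Omega_n(K)\le Ce^{-Mn}. \label{eq:area}
\end{equation}
Since the origin lies in $\operatorname{int}D$, each of them contains the trace of the whole unstable manifold on $\Sigma\times\mathbb S^1$. For small $\ell>0$ we put
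\[
n(\ell)=\big\lfloor\tfrac17\log(1/\ell)\big\rfloor .
\]

\subsection{Bounds on the unstable manifold}

The first lemma shows that we can move the stable curve without changing our enclosure of the unstable manifold.

\begin{lemma}\label{lem:same}
If $\ell$ is small and $\tilde K=K$ on $\{|K|>\ell\}$, then $\Omega_{n(\ell)}(\tilde K)=\Omega_{n(\ell)}(K)$.
\end{lemma}

\begin{proof}
After a passage through the tube with $|K|\le\ell$, a solution stays in $S\cap\{|x|<1\}$ for a time at least $\log(1/\ell)>2\pi(n(\ell)+1)$. Consider a solution for $K$ which is on $\Sigma$ at time $\theta\in[0,2\pi]$. All its passages through the tube during $[-2\pi n(\ell),\theta)$, complete or not, thus have $|K|>\ell$. On this time interval it is therefore a solution for $\tilde K$ as well.
\end{proof}

The second lemma will start the induction.

\begin{lemma}\label{lem:start}
Let $\eps>0$ be small, $\|k\|_0\le2\eps$ and $d=(3\eps)^M$. If $2\pi n\ge3\log(1/\eps)$, then $\Omega_n(K)\subset\{|v|<d\}$.
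\end{lemma}

\begin{proof}
Let $(\theta,v)\in\Omega_n(K)$ with $|v|\ge d$, and follow the solution backwards. It stays in $\mathcal N$ for a time at least $3\log(1/\eps)$. It leaves $S$ at $(X,\pm1)$, where $X=|v|^{1/M}\ge3\eps$, after the time $t_0=\log(1/X)\le\log(1/\eps)$. By the choice of $\mathcal N$ the sign is $+$ and $X<1/3$, so $t_0>1$. After a further time $T$ the solution crosses $\Sigma$ at a height
\[
v_1\ge X-2\eps\ge X/3\ge\max(X^2,d).
\]
The next passage through $S$ thus takes a time $t_1\le 2t_0/M\le t_0/2$, and the argument repeats. We get $1<t_i\le2^{-i}\log(1/\eps)$. This gives a contradiction after a total time of at most $2\log(1/\eps)+C\log\log(1/\eps)<3\log(1/\eps)$.
\end{proof}

\subsection{Bending the stable manifold}

A \emph{box} is a set $\{\theta\in I,\ a^-(\theta)\le v\le a^+(\theta)\}$, where $I\subset[1,5]$ is a closed interval, called the base, and $a^-<a^+$ are smooth functions from $I$ to $(-\eta,\eta)$. The definition below depends on an exponent $B$, which is chosen in Lemma \ref{lem:step}.

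\begin{definition}
An $\ell$-configuration is a $C^\infty$ function $K$ as above, together with finitely many boxes with disjoint bases, such that:
\begin{enumerate}
\item $K=v-\psi(\theta)$ for $|v-\psi(\theta)|\le\ell$, and $\|\psi\|_{r+1},\|k\|_{r+1}\le1/\ell$.
\item For each box $|I|\ge\ell$, $\|a^\pm\|_{r+1}\le1/\ell$ and $a^+-a^-\le\ell^B$. On $I$ we have $a^-\le\psi\le a^+$. The function $\psi$ coincides with one of $a^\pm$ near the left end of $I$, and with the other near the right end.
\item The set $\Omega_{n(\ell)}(K)$ misses the graphs of all $a^\pm$. It also misses the graph of $\psi$ over the complement of the bases.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
There are $B,L,M_0\geq2$, depending only on $r$, with the following property. Let $M\ge M_0$ and let $\ell$ be sufficiently small. For any $\ell$-configuration with $\|k\|_1\le\rho_0/2$ there is an $\ell^L$-configuration, with functions $\tilde K,\tilde\psi$, such that:
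\begin{itemize}
\item $\|\tilde K-K\|_r\le\ell$, $\|\tilde\psi-\psi\|_r\le\ell$, and $\tilde K=K$ on $\{|K|>\ell\}$;
\item $\tilde\psi=\psi$ outside the old bases, and over them the graph of $\tilde\psi$ lies in the old boxes;
\item each new box lies in an old box, over the middle third of its base.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=n(\ell)$ and $\Omega=\Omega_n(K)$. Since $\ell$ is small, any constant $C$ can be absorbed into a factor $1/\ell$.

\emph{Step 1: derivatives of $P^n$.} The field is bounded in $C^1$ by $C$ and in $C^{r+1}$ by $\ell^{-c}$. The variational equations give $\|P\|_{r+1}\le\ell^{-c}$ on $D$. By Lemma \ref{lem:D}, $\|DP^i\|\le C/\ell$ on $D$ for $i\le n$. For $q\ge2$ the chain rule gives
\[
D^qP^j=\sum_{i<j}(DP^{j-1-i}\circ P^{i+1})\,R_i,
\]
where $R_i$ is a universal polynomial in the derivatives of $P$ of order at most $q$ and those of $P^i$ of order less than $q$. Induction on $q$ yields $\|P^j\|_{r+1}\le\ell^{-c}$ on $D$ for all $j\le n$.

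\emph{Step 2: avoiding the folds.} Parameterize $\partial D$ by arc length. Let $\Theta:\partial D\to\mathbb R$ be the $\theta$-coordinate of the image under $P^n$. Here the function $\theta=-\log x$ is extended smoothly and monotonically from $x\in[e^{-2\pi},1]$ to $\mathbb R$. By Step 1, $\|\Theta\|_{r+1}\le A=\ell^{-c}$.

Cut $\partial D$ into at most $CA/\ell^2$ arcs of length at most $\ell^2/A$. Call an arc bad if $|\Theta'|\le\ell^2$ at one of its points. On a bad arc $|\Theta'|\le2\ell^2$. The images of the bad arcs under $\Theta$ are therefore at most $\ell^{-c}$ intervals, of total length at most $C\ell^2$.

Fix a box. The middle third of its base has length at least $\ell/3$, so it contains a closed interval $J$ with $|J|\ge\ell^c$ which misses these images. On each component of $\Theta^{-1}(J)$ we have $|\Theta'|>\ell^2$, so $\Theta$ maps it diffeomorphically onto $J$. Each component has length at least $|J|/A$, so there are at most $\ell^{-c}$ of them. In the coordinates $(\theta,v)$, the part of $P^n(\partial D)$ over $J$ thus consists of at most $\ell^{-c}$ disjoint graphs, with $C^{r+1}$ norms at most $\ell^{-c}$.

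\emph{Step 3: the bands.} By condition 3 these graphs do not meet the graphs of $a^\pm$, which lie outside $\Omega$. Hence the part of $\Omega$ in our box over $J$ is a union of bands
\[
w_i^-\le v\le w_i^+,\qquad a^-<w_1^-<w_1^+<\dots<w_N^-<w_N^+<a^+,
\]
with $0\le N\le\ell^{-c}$. The height of a band is an $\ell^{-c}$-Lipschitz function on $J$, and $|J|\ge\ell^c$. So a band of maximal height $h\le1$ has area at least $h^2\ell^c$. By (\ref{eq:area}) this area is at most $C\ell^{M/7}$, whence
\[
w_i^+-w_i^-\le\ell^{M/14-c}.
\]
Put $a_i^\pm=w_i^\pm\pm\nu$. We take the constant $\nu>0$ so small that $a_i^+-a_i^-\le2\ell^{M/14-c}$ and that the list
\begin{equation}
a^-,\ a_1^-,\ a_1^+,\ \dots,\ a_N^-,\ a_N^+,\ a^+ \label{eq:list}
\end{equation}
is strictly increasing.

\emph{Step 4: the new curve.} Suppose that $\psi$ goes from $a^-$ to $a^+$; otherwise we read (\ref{eq:list}) backwards. On the base we set $\tilde\psi=a^-$ to the left of $J$ and $\tilde\psi=a^+$ to the right of $J$. Divide $J$ into $2N+1$ equal intervals. On the $j$-th of them let $\tilde\psi$ pass from the $j$-th function of (\ref{eq:list}) to the next one, as their convex combination with a rescaled $\beta$ as the weight.

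The new boxes are the regions between $a_i^-$ and $a_i^+$ over the intervals on which $\tilde\psi$ passes between these two functions. Over the rest of the old base the graph of $\tilde\psi$ misses $\Omega$, and the graphs of $a_i^\pm$ miss $\Omega$ too. We do this in every old box, keep $\tilde\psi=\psi$ elsewhere, and define
\[
\tilde K=K-\chi\Big(\frac{v-\psi(\theta)}{\ell}\Big)\big(\tilde\psi(\theta)-\psi(\theta)\big).
\]

\emph{Step 5: the exponents.} The new bases have length at least $\ell^c$. The functions $a_i^\pm$, $\tilde\psi-\psi$ and $\tilde K-K$ have $C^{r+1}$ norms at most $\ell^{-c}$, and the last two have $C^0$ norms at most $\ell^B$. None of the exponents $c$ so far depends on $B$ or $M$. Let now $c\geq1$ be the largest of them, and put
\[
B=(r+1)(c+2),\qquad L=c+1,\qquad M_0=14(LB+c+1).
\]
By (\ref{eq:interp}) the $C^r$ norms of $\tilde\psi-\psi$ and $\tilde K-K$ are at most $C\ell^2\le\ell$. We have $\tilde K=v-\tilde\psi$ for $|v-\psi|\le\ell/2$, and this region contains $\{|v-\tilde\psi|\le\ell^L\}$. Conditions 1 and 2 for $\ell^L$ now follow from the choice of $L$ and $M_0$. Condition 3 follows from Step 4, since by Lemma \ref{lem:same}
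\[
\Omega_{n(\ell^L)}(\tilde K)\subset\Omega_{n}(\tilde K)=\Omega .
\]
\end{proof}

\subsection{Proof of the main result for finite $r$}

\begin{proof}[Proof of Theorem \ref{th:main}, part 2]
Fix $M>\max(M_0,(r+4)B)$. Take smooth $2\pi$-periodic functions $m,\omega$ with values in $[-1,1]$ as follows. The function $m$ vanishes on $[1,2]\cup[4,5]$, is negative on $(2,4)$, and is positive on the rest of $[0,2\pi]$. The function $\omega$ equals $1$ near $[2,4]$ and $-1$ near $[0,1]\cup[5,2\pi]$.

\emph{A single parameter.} For small $\eps>0$ let $d=(3\eps)^M$ and
\[
\ell_0=\eps^{r+4},\qquad\psi_0=-\eps m+d\,\omega,\qquad K_0=v-\chi(v/\eta)\psi_0(\theta).
\]
With the boxes $[1,2]\times[-d,d]$ and $[4,5]\times[-d,d]$ this is an $\ell_0$-configuration. Indeed, $2d\le\ell_0^B$ by the choice of $M$. Condition 3 follows from Lemma \ref{lem:start}, because $|\psi_0|\ge d$ outside the bases.

Lemma \ref{lem:step} gives $\ell_j$-configurations with functions $K_j,\psi_j$, where $\ell_{j+1}=\ell_j^L$. It applies at each step, since $\|K_j-v\|_1\le C\eps+2\ell_0$. The functions converge in $C^r$ to limits $K,\psi$. The zero set of $K$ is the graph of $\psi$, and
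\begin{equation}
K=v+\eps\chi(v/\eta)m(\theta)+e_\eps(\theta,v),\qquad\|e_\eps\|_r\le C\eps^{r+4}. \label{eq:error}
\end{equation}
The sets $\{|K_j|\le\ell_j\}=\{|v-\psi_j|\le\ell_j\}$ decrease with $j$, so $K=K_j$ outside the $j$-th of them. By Lemma \ref{lem:same}, the trace of the unstable manifold \emph{of the limit system} lies in $\Omega_{n(\ell_j)}(K_j)$ for every $j$.

Consider a homoclinic orbit of the limit system. It lies in $\mathcal N$, so it enters $S$ for the last time at $(0,1)$. Just before that it crosses $\Sigma\times\mathbb S^1$ at a point $z=(\theta_0,\psi(\theta_0))$. If $\theta_0$ were outside the bases of the $j$-th configuration, then $\psi(\theta_0)=\psi_j(\theta_0)$, contrary to condition 3. So $\theta_0$ lies in a base $I_j$ for every $j$. Since it also lies in $I_{j+1}$, its distance from the ends of $I_j$ is at least $\ell_j/3$. Over $I_j$ the graph of $\psi$ stays in the corresponding box.

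Suppose that the orbit is transversal. Then the trace of the unstable manifold contains a $C^1$ arc through $z$ transversal to the graph of $\psi$. We can parameterize this arc by $\sigma=v-\psi(\theta)$, and along it $\theta=\theta_0+O(\sigma)$. As $B\ge2$, for large $j$ its part with $0\le\sigma\le\ell_j^B$ lies over $I_j$. The box has height at most $\ell_j^B$, so this part meets the upper side of the box. This contradicts condition 3. Hence every homoclinic orbit is a tangency.

\emph{The family.} Let $\eps_i=2^{-i}\eps_0$ with $\eps_0$ small, and define
\[
k(\eps,\theta,v)=\eps\chi(v/\eta)m(\theta)+\sum_{i\ge0}\chi\Big(\frac{4(\eps-\eps_i)}{\eps_i}\Big)e_{\eps_i}(\theta,v).
\]
The terms of the sum have disjoint supports. By (\ref{eq:error}) their $C^r$ norms in $(\eps,\theta,v)$ are at most $C\eps_i^4$. So $k$ is $C^r$, vanishes for $\eps=0$, and for $\eps=\eps_i$ gives the limit system above. By (\ref{eq:delta}) the function $\delta$ is $C^r$, and $\partial_\eps\delta(0,\tau)=m(\tau)$. Since $m(3)<0<m(6)$, condition (\ref{eq:sign}) holds with $\tau_1=3$, $\tau_2=6$ on some interval $E$ around zero. This interval contains $\eps_i$ for all large $i$.
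\end{proof}

\begin{remark}
For $\eps=\eps_i$ the map $P$ is a compactly supported $C^r$ diffeomorphism of the plane, with a saddle which has a homoclinic crossing and no transversal homoclinic point. The construction relies on strong dissipation. We do not know whether there are Hamiltonian examples.
\end{remark}

\section{Example: the whole parameter range\label{sec:example}}

We now consider (\ref{eq:example}). For each $\eps$ the origin gives a hyperbolic periodic orbit $\Lambda_\eps$.

\begin{theorem}\label{th:example}
For every $\eps\neq0$ the manifolds $W^u(\Lambda_\eps)$ and $W^s(\Lambda_\eps)$ of (\ref{eq:example}) intersect transversally along an orbit which meets $\{y=0\}$ exactly once. It does so at the time $3\pi/2$ if $\eps>0$, and at the time $\pi/2$ if $\eps<0$.
\end{theorem}

\subsection{Suitable coordinates}

A time shift by $\pi$ changes the sign of $\eps$, so we assume that $\eps>0$. Moving the origin of time to $\pi/2$, we obtain
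\begin{equation}
x'=hy,\qquad y'=x-x^2,\qquad\text{where}\quad h=1+by,\quad b=\eps\sin t. \label{eq:shifted}
\end{equation}
This system has the reversing symmetry $(x,y,t)\mapsto(x,-y,2\pi-t)$. As is usual for reversible systems \cite{D}, we look for a solution on the unstable manifold with $y(\pi)=0$.

The linear part of (\ref{eq:shifted}) is autonomous, with eigenvalues $\pm1$. Hence one branch of the unstable manifold consists of solutions which depend smoothly on a parameter $\xi>0$ and satisfy, with $(u,v)=\partial_\xi(x,y)$,
\[
e^{-t}(x,y)\to(\xi,\xi),\qquad e^{-t}(u,v)\to(1,1)\qquad\text{as }t\to-\infty,
\]
locally uniformly in $\xi$. A time shift by $2\pi$ multiplies $\xi$ by $e^{2\pi}$. The tangent vector satisfies
\begin{equation}
u'=(1+2by)v,\qquad v'=(1-2x)u. \label{eq:var}
\end{equation}
We shall use four quantities, which we list with their derivatives:
\begin{align}
z&=y/x, & z'&=1-x-hz^2, \label{eq:z}\\
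H&=\tfrac12(y^2-x^2)+\tfrac13(x^3+by^3), & H'&=\tfrac13b'y^3, \label{eq:H}\\
w&=x'v-y'u, & w'&=b'y^2v, \label{eq:w}\\
W&=xv-2yu, & W'&=-xu-(1+3by)yv. \label{eq:W}
\end{align}
We put
\[
x_*=\min\Big(\frac13,\ \frac1{1+5\eps/4}\Big).
\]

\subsection{Bounds on the unstable manifold}

We first control the manifold at time $0$, as far as $x=x_*$.

\begin{lemma}\label{lem:local}
There is $\xi_1>0$ such that for $\xi\in(0,\xi_1]$ the solution exists on $(-\infty,0]$, with $x,y,u,v>0$, and
\[
z(0)\le4/3,\qquad H(0)>0,\qquad w(0)>0,\qquad W(0)<0.
\]
For $\xi=\xi_1$ we have $x(0)=x_*$.
\end{lemma}

\begin{proof}
Let $(0,\xi_1)$ be the maximal interval of parameters for which the solution exists on $(-\infty,0]$ and satisfies there
\[
0<x<x_*,\qquad y>0,\qquad|by|<3/7.
\]
These conditions are open in $\xi$ and hold for small $\xi$. Under them $x$ increases, and (\ref{eq:z}) gives $z'<1-\frac47z^2$. Since $z\to1$ as $t\to-\infty$, we get $z^2\le7/4<(4/3)^2$. Hence
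\begin{equation}
\frac{y'}y=\frac{1-x}z\ge\kappa:=\tfrac34(1-x_*)\in[\tfrac12,\tfrac34]. \label{eq:growth}
\end{equation}
The maximum of $\kappa|\sin s|e^{-\kappa s}$ over $s\ge0$ is attained in $[0,\pi/2]$, where $\kappa\sin s\le\frac34\sin(4\kappa s/3)$ by concavity. So it does not exceed its value for $\kappa=3/4$, which is $\frac35\exp(-\frac34\arctan\frac43)<\frac3{10}$. For $t\le0$ we have $y\le\frac43x_*e^{\kappa t}$, and therefore
\[
|by|\le\frac43\eps x_*\cdot\frac3{10\kappa}=\frac8{15}\,\frac{\eps x_*}{1-x_*}\le\frac{32}{75}<\frac37 .
\]
If $\xi_1$ were infinite, then by periodicity (\ref{eq:growth}) and $y\le\frac43x_*$ would hold for all real $t$, which is impossible. So $\xi_1$ is finite and our bounds extend to $\xi=\xi_1$. The only condition that can fail there is $x<x_*$, whence $x(0)=x_*$.

For $\xi\le\xi_1$ and $t\le0$ the coefficients in (\ref{eq:var}) are positive, so $u$ and $v$ are positive and increasing. By (\ref{eq:growth}), both $\phi=y^3$ and $\phi=y^2v$ satisfy $\phi'\ge\phi>0$. For such a function
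\[
\int_{-\infty}^0\phi\cos t\,dt>\phi(-\tfrac\pi2)\Big(\int_{-\pi/2}^0\cos t\,dt-\int_0^\infty e^{-s}ds\Big)=0.
\]
By (\ref{eq:H}) and (\ref{eq:w}) this gives $H(0)>0$ and $w(0)>0$.

Finally, $W<0$ near $t=-\infty$. At a zero of $W$ we would have $xu=yv/(2z^2)\ge\frac27yv$, and so $W'<0$ by (\ref{eq:W}) and $by>-3/7$. Hence $W$ stays negative.
\end{proof}

The next lemma is the a priori bound which makes this piece of the manifold sufficient for every $\eps$.

\begin{lemma}\label{lem:apriori}
Suppose that a solution of (\ref{eq:shifted}) exists on $[0,\pi)$, with $y>0$, and that $x(0)>0$, $z(0)\le4/3$ and $H(0)>0$. Then $x(\pi/2)\le1$ and $x(0)<x_*$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:apriori}.
\end{proof}

\subsection{The transversal intersection of the manifolds}

\begin{proof}[Proof of Theorem \ref{th:example}]
\emph{Existence.} Consider the property that the solution exists on $[0,\pi]$ and has $y>0$ there. It is open in $\xi$ and holds for small $\xi$. By Lemmas \ref{lem:local} and \ref{lem:apriori} it fails for $\xi_1$. Let $\xi_*\le\xi_1$ be the first parameter for which it fails.

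For $\xi<\xi_*$ the solutions are uniformly bounded on $[0,\pi]$, because $y'\le1/4$ and $x'=hy$. So the solution for $\xi_*$ exists on $[0,\pi]$, has $y\ge0$, and $y$ vanishes somewhere. At a zero in $(0,\pi)$ we would also have $y'=0$, so the solution would be an equilibrium. Hence $y>0$ on $(-\infty,\pi)$ and $y(\pi)=0$. By symmetry this solution is homoclinic.

At time $\pi$ the unstable curve has the tangent vector $(u,v)$, and by symmetry the stable curve has the tangent vector $(u,-v)$. It remains to show that $u(\pi)>0>v(\pi)$. Note that on $[0,\pi]$ we have $b\ge0$ and $h\ge1$, and that $x$ increases.

\emph{The sign of $u$.} Let
\[
p=\frac{b'y(h+1)}{3h^2},\qquad q=\frac{b'y^2}{3h},\qquad
V=\begin{cases}w&\text{on }[0,\pi/2],\\ w-qu&\text{on }[\pi/2,\pi].\end{cases}
\]
The function $V$ is continuous, since $b'(\pi/2)=0$, and $V(0)>0$. Observe that $hyv=w+y'u$. On $[0,\pi/2]$ this and (\ref{eq:w}) give
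\begin{equation}
V'=\frac{b'y}h\,V+\frac{b'yy'}h\,u. \label{eq:V1}
\end{equation}
Here $b'\ge0$, and $y'\ge0$ because $x\le1$ by Lemma \ref{lem:apriori}. On $[\pi/2,\pi]$ we compute, using $b''=-b$,
\[
w'-qu'=p(w+y'u),\qquad q'=py'-\frac{by^2}{3h}-\frac{(b')^2y^3}{3h^2},
\]
so that
\begin{equation}
V'=pV+\Big(\frac{by^2}{3h}+\frac{(b')^2y^3(4h+1)}{9h^3}\Big)u. \label{eq:V2}
\end{equation}
In (\ref{eq:V1}) and (\ref{eq:V2}) the coefficient of $V$ is bounded and that of $u$ is nonnegative. If $u$ had a first zero $t_0\in(0,\pi]$, we would thus have $V(t_0)>0$. On the other hand $u'(t_0)\le0$ gives $v(t_0)\le0$, and $V(t_0)=(hyv)(t_0)\le0$. Hence $u>0$ on $[0,\pi]$.

\emph{The sign of $v$.} Since $u>0$ and $x$ increases, $v'=(1-2x)u$ changes sign at most once, from positive to negative. If $v(\pi)\ge0$, then $v\ge0$ on $[0,\pi]$, and $W$ decreases by (\ref{eq:W}). Then $x(\pi)v(\pi)=W(\pi)<W(0)<0$, a contradiction.
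\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \protect\ref{lem:apriori}\label{app:apriori}}

\begin{proof}
On $[0,\pi)$ we have $h\ge1$, the function $x$ increases, and $z>0$.

\emph{Step 1: upper bounds for $x$.} If $x(\pi/2)>1$, then on $[\pi/2,\pi)$ the angle $\vartheta=\arctan((x-1)/y)$ lies in $(0,\pi/2)$, and
\[
\vartheta'=\frac{hy^2+x(x-1)^2}{y^2+(x-1)^2}\ge1.
\]
This is impossible on an interval of length $\pi/2$. Next, (\ref{eq:z}) gives $z'<1-z^2$, so $z\le4/3$ throughout. If $x(\pi-\frac23)>3$, then $z'<-2$ from that time on, and $z$ vanishes before $\pi$. Thus
\begin{equation}
x(\pi/2)\le1,\qquad x(\pi-\tfrac23)\le3. \label{eq:xbounds}
\end{equation}

\emph{Step 2: a lower bound for $z$.} On $[\pi/2,\pi)$ we write $\sigma=\pi-t$ and $\gamma=\cot\sigma\ge0$. Then $b'=-\gamma b$ and
\begin{equation}
1-\sigma^2/2\le\sigma\gamma\le1-\sigma^2/3. \label{eq:cot}
\end{equation}
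We claim that $z\ge\sigma/3$ on this interval. Let $J=3H/x^2$. By (\ref{eq:H}) we have $J>0$ on $[0,\pi/2]$, and (\ref{eq:z}) becomes
\begin{equation}
z'=\tfrac12(z^2-1)-J. \label{eq:zJ}
\end{equation}
On $[\pi/2,\pi)$ we also use the Pohozaev type quantity $G=J+\gamma z/2$. Differentiation gives
\begin{align}
J'&=-2byzG-2zJ, \label{eq:J}\\
G'&=-\big(2byz+2z+\tfrac\gamma2\big)G+\tfrac14\big(5\gamma z^2+(3\gamma^2+2)z-\gamma\big). \label{eq:G}
\end{align}
Suppose that the claim fails, and let $t_0=\inf\{t\ge\pi/2:z<\sigma/3\}$. While $z\ge\sigma/3$, (\ref{eq:cot}) gives
\[
(3\gamma^2+2)z-\gamma\ge\tfrac23\sigma-\gamma(1-\sigma\gamma)\ge\tfrac16\sigma>0.
\]
Since $G(\pi/2)>0$, it follows from (\ref{eq:G}) that $G(t_0)>0$. So at $t_0$ we have
\begin{equation}
z\le\sigma/3,\qquad J+\sigma\gamma/6>0. \label{eq:trap}
\end{equation}
As long as (\ref{eq:trap}) holds, (\ref{eq:zJ}) and (\ref{eq:cot}) give
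\[
(z-\sigma/3)'<\frac{\sigma^2}{18}-\frac16+\frac{\sigma\gamma}6\le0.
\]
So (\ref{eq:trap}) can only be lost at a time $t_1\in(t_0,\pi)$ where $J+\sigma\gamma/6=0$. At such a time $J<0$ and $G\le0$, so $J'>0$ by (\ref{eq:J}). Since $\sigma\gamma$ increases with $t$, the function $J+\sigma\gamma/6$ has a positive derivative at its first zero, which is impossible. Hence $z-\sigma/3$ is nonpositive and strictly decreasing on $[t_0,\pi)$. This makes $z$ negative near $\pi$, and the claim is proved.

Let $\zeta=\sigma/3$ on $[\pi/2,\pi)$. On $[0,\pi/2]$ let $\zeta$ solve $\zeta'=\frac12(\zeta^2-1)$ with $\zeta(\pi/2)=\pi/6$, that is,
\[
\frac{1+\zeta}{1-\zeta}=Re^{-t},\qquad R=e^{\pi/2}\,\frac{6+\pi}{6-\pi}=15.38\ldots
\]
On $[0,\pi/2]$ we have $J>0$. By (\ref{eq:zJ}), if $z<\zeta$ at some time in this interval, then $z(\pi/2)<\pi/6$, contrary to the claim. Thus $z\ge\zeta$ on all of $[0,\pi)$.

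\emph{Step 3: a Bernoulli inequality.} We now have $x'=zx+bz^2x^2\ge\zeta x+b\zeta^2x^2$. With $\Phi(t)=\exp\int_0^t\zeta$ this reads $(\Phi/x)'\le-b\Phi\zeta^2$, so
\begin{equation}
\frac1{x(0)}\ge\frac{\Phi(t)}{x(t)}+\eps\int_0^t\Phi\zeta^2\sin s\,ds. \label{eq:bern}
\end{equation}
On $[0,\pi/2]$ we have $\Phi=(1-\zeta^2)/(1-\zeta(0)^2)$, where $1-\zeta(0)^2=4R/(R+1)^2=0.229\ldots$ In particular $\Phi>3$ for $t\ge\pi/2$. Taking $t=\pi/2$ in (\ref{eq:bern}) and using (\ref{eq:xbounds}), we get $x(0)<1/3$.

On $[0,\pi/2]$ the quantity $\Phi\zeta^2$ is a concave function of $\zeta^2$, with end values $0.77\ldots$ and $0.86\ldots$, so it exceeds $3/4$. It exceeds $1$ when $3/5\le\zeta\le4/5$, because then $\zeta^2(1-\zeta^2)\ge0.2304$. This is the time interval $[\log(R/9),\log(R/4)]$, which contains $[0.54,1.34]$. Hence
\begin{align*}
\int_0^{\pi/2}\Phi\zeta^2\sin s\,ds&\ge\tfrac34+\tfrac14(\cos0.54-\cos1.34)>0.9,\\
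\int_{\pi/2}^{\pi-2/3}\Phi\zeta^2\sin s\,ds&\ge\tfrac13\int_{2/3}^{\pi/2}\sigma^2\sin\sigma\,d\sigma\ge\tfrac13\big(\pi-2-\tfrac4{81}\big)>0.35.
\end{align*}
Taking $t=\pi-\frac23$ in (\ref{eq:bern}) and using (\ref{eq:xbounds}), we obtain $1/x(0)>1+5\eps/4$. Therefore $x(0)<x_*$.
\end{proof}

\end{document}
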